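\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LG}{L^{\infty}(\mathbb{G})}
\newcommand{\CG}{C_0(\mathbb{G})}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ot}{\otimes}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Automatic properness for quantum group actions on discrete spaces}
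\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a locally compact quantum group is algebraic as soon as it acts on a direct sum of matrix algebras with one nonzero positive coefficient that vanishes at infinity or has finite left or right Haar weight. The invariant delta-form and both properness conditions assumed by Rollier are then automatic on an invariant summand. If only one summand is known to be finite-dimensional, algebraicity holds exactly when the quantum group is regular, and it can fail. We also show that acting properly on a discrete quantum space is a self-dual property. Finally, we prove Rollier's conjectured converse for quantum groups with unimodular dual and a nonzero central projection of finite Haar weight.
\end{abstract}

\section{Introduction}

By a theorem of Landstad and Van Daele \cite{LV08}, a locally compact group can be described by a multiplier Hopf $*$-algebra exactly when it has a compact open subgroup, that is, when it acts properly on a discrete set. Rollier \cite{Rol25} extended one half of this to quantum groups. He considers an action of a locally compact quantum group $\G$ on a direct sum of matrix algebras $M$ and makes three assumptions: the action preserves a delta-form, all its finitely supported coefficients lie in $\CG$, and all of them are integrable for the left Haar weight $\varphi$. He then reconstructs $\G$ from the equivariant representation theory of the action and concludes that $\G$ is algebraic. Whether the second and third assumptions are related is left open in \cite[Section 3]{Rol25}.

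Our first result replaces all three assumptions by a condition on a single element. A \emph{positive coefficient} of an action $\alpha\colon M\to M\vt\LG$ is an element $(\omega\ot\id)\alpha(x)$ with $\omega\in M_*^+$ and $x\in M^+$. We call $a\in\LG^+$ \emph{small} if
\[
a\in\CG,\qquad\text{or}\qquad\varphi(a)<\infty,\qquad\text{or}\qquad\psi(a)<\infty,
\]
where $\psi$ is the right Haar weight.

\begin{theorem}\label{thm:A}
Let $\alpha$ be any action of $\G$ on a direct sum of matrix algebras $M$. Suppose that some nonzero positive coefficient $(\omega\ot\id)\alpha(x)$ is small. Then there is an invariant central projection $c$ with $cx\neq0$ such that the restriction of $\alpha$ to $Mc$ preserves a delta-form and is proper. In particular, $\G$ is algebraic.
\end{theorem}

It follows that either of the two properness conditions of \cite{Rol25} implies the other (corollary \ref{cor:equiv}).

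Classically, the orbit of an isolated point consists of isolated points, so one might hope that a single finite-dimensional summand of $M$ is enough. The exact obstruction is regularity in the sense of Baaj and Skandalis \cite{BS93}.

\begin{theorem}\label{thm:B}
Let $\G$ act on an arbitrary von Neumann algebra $M$, and let $z\in M$ be a central projection with $\dim Mz<\infty$. Suppose that some nonzero positive coefficient $(\omega\ot\id)\alpha(x)$, with $\omega$ supported on $z$, is small. The following are equivalent.
\begin{enumerate}
\item $\G$ is algebraic.
\item $\G$ is regular.
\item There is an invariant central projection $q\geq z$ such that $Mq$ is a direct sum of matrix algebras.
\item $\G$ acts properly on a discrete quantum space.
\end{enumerate}
There are examples with $Mz=\C$ in which these conditions fail.
\end{theorem}

In particular, a quantum group with a group-like projection in $\CG$ is algebraic if and only if it is regular, and regularity is not automatic. We then turn to the converse.

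\begin{conjecture}[\cite{Rol25}]\label{conj}
Every algebraic quantum group acts properly on a discrete quantum space.
\end{conjecture}

The cases recorded in \cite{Rol25} are classical groups, discrete quantum groups and compact quantum groups. Theorem \ref{thm:B} shows that the conjecture would follow from a positive answer to the question of Landstad and Van Daele \cite{LV07} whether every algebraic quantum group has a group-like projection. We prove the following.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item $\G$ acts properly on a discrete quantum space if and only if $\widehat\G$ does.
\item Let $\G$ be algebraic, with $\widehat\G$ unimodular. If $\LG$ has a nonzero central projection of finite left or right Haar weight, then $\G$ has a compact open quantum subgroup, and conjecture \ref{conj} holds for $\G$ and $\widehat\G$.
\end{enumerate}
\end{theorem}

Classical groups and discrete quantum groups satisfy the hypotheses on the dual and on the centre, so the three cases above are included. When $\varphi$ is a trace, these hypotheses say only that $\LG$ is not properly infinite. We do not settle conjecture \ref{conj} in general.

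We use Rollier's theorem to pass from a proper action to algebraicity. Other ideas we draw on are as follows. Orbits on direct sums of matrix algebras were studied for compact quantum groups in \cite{DKSS18}. Our averaging argument is a matrix-valued relative of the construction of the Haar state \cite{VD95}; for the scalar theory of group-like projections see \cite{LV07,FK18}. Regularity was used to obtain discreteness in \cite{Kal14} and \cite[Section 6]{KKS16}. Our example is a bicrossed product of the kind studied in \cite{BSV03}, together with a pre-subgroup in the sense of \cite{BBS99}. The last section uses a braiding of Woronowicz \cite{Wor91}, in an argument modelled on the fact that subexponential growth implies amenability.

Section \ref{sc:prelim} fixes conventions. Section \ref{sc:proper} proves theorem \ref{thm:A}. Section \ref{sc:regular} proves theorem \ref{thm:B} and the first part of theorem \ref{thm:C}, and section \ref{sc:converse} proves the second part.

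\section{Preliminaries}\label{sc:prelim}

We follow \cite{KV00,KV03}. We write $\CG$ for the reduced $C^*$-algebra, $L^1(\G)$ for the predual of $\LG$, $R$ for the unitary antipode, and $W,V$ for the left and right multiplicative unitaries. We take $\psi=\varphi\circ R$ and denote the modular element by $\delta$. For $a\in\LG^+$ and $\nu\in L^1(\G)^+$ we have
\begin{equation}\label{eq:delta}
\varphi((\id\ot\nu)\Delta(a))=\nu(\delta)\varphi(a),\qquad
\psi((\nu\ot\id)\Delta(a))=\nu(\delta^{-1})\psi(a),
\end{equation}
whenever both factors on the right are finite. The left ideals of square-integrable elements are $\N_\varphi$ and $\N_\psi$. Their intersection with $\CG$ is dense in $\CG$: if $e\in\N_\varphi\cap\CG$, then $e\exp(-(\log\delta)^2/m)$ lies in $\N_\varphi\cap\N_\psi\cap\CG$ and tends to $e$ as $m\to\infty$.

We regard a vector $\xi\in H$ as an operator $\C\to H$. For a unitary representation $U\in B(H)\vt\LG$, so that $(\id\ot\Delta)U=U_{12}U_{13}$, put
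\[
u(\xi,\eta)=(\xi^*\ot1)U(\eta\ot1),\qquad U(\nu)=(\id\ot\nu)U.
\]
The coefficients $u(\xi,\eta)$ are multipliers of $\CG$, and the norm closure $B_U$ of $U(L^1(\G))$ is a nondegenerate $C^*$-algebra \cite{Wor96}. Moreover,
\begin{equation}\label{eq:transl}
(\id\ot\nu)\Delta(u(\xi,\eta))=u(\xi,U(\nu)\eta),\qquad
(\nu\ot\id)\Delta(u(\xi,\eta))=u(U(\nu)^*\xi,\eta).
\end{equation}
Both of these convolution operations preserve $\CG$.

An \emph{action} is a normal unital injective $*$-homomorphism $\alpha\colon M\to M\vt\LG$ with $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$. No invariant weight is assumed. An element $x$ is \emph{invariant} if $\alpha(x)=x\ot1$. By \cite{Vae01}, there is a unitary representation $U$ on the standard Hilbert space of $M$, the \emph{unitary implementation}, such that
\begin{equation}\label{eq:impl}
\alpha(x)=U(x\ot1)U^*,\qquad (J_M\ot\hat J)U(J_M\ot\hat J)=U^*.
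\end{equation}
Here $J_M$ and $\hat J$ are the modular conjugations of $M$ and $L^\infty(\widehat\G)$.

\begin{definition}[\cite{Rol25}]
Let $M=\ell^\infty\bigoplus_{i\in I}M_i$ be a nonzero direct sum of matrix algebras, with minimal central projections $1_i$ and finitely supported part $M_0$. An nsf weight $\partial$ on $M$ is a \emph{delta-form} if the multiplication $m\colon L^2(M,\partial)^{\ot2}\to L^2(M,\partial)$ satisfies $mm^*=1$. The pair $(M,\partial)$ is then a \emph{discrete quantum space}. An action \emph{preserves} $\partial$ if $\partial((\id\ot\nu)\alpha(x))=\nu(1)\partial(x)$ for positive $x$ and $\nu$. Such an action is \emph{proper} if, for all $x,y\in M_0$, the element
\[
u_{y,x}=(\partial(y^*\,\cdot\,)\ot\id)\alpha(x)
\]
lies both in $\CG$ and in the span $\mathcal M_\varphi$ of the positive elements of finite $\varphi$-weight.
\end{definition}

We call $\G$ \emph{algebraic} if there is a strongly dense $*$-subalgebra $A\subset\LG$, in the domain of the Haar weights, which $\Delta$ makes into an algebraic quantum group in the sense of \cite{VD98}. By \cite{DV10}, $A$ is then contained in $\CG$, and it is stable under the modular groups, the scaling group and multiplication by complex powers of $\delta$. Consequently it is dense in $\CG$ and in the GNS spaces of both Haar weights.

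\begin{theorem}[{\cite[Section 5]{Rol25}}]\label{thm:R}
If $\G$ acts properly on a discrete quantum space, then $\G$ is algebraic.
\end{theorem}

Write $\K$ for the compact operators and $[\,\cdot\,]$ for the closed linear span. Then $\G$ is \emph{regular} if $[(\K\ot1)V(1\ot\K)]=\K\ot\K$. This property passes to the dual \cite{BS93}. Algebraic quantum groups are regular. Indeed, for $a,b\in A$, the operator $(a^*\ot1)V(1\ot b)$, with $a,b$ regarded as vectors, is
\[
v\longmapsto\sum\psi((a^*)_{(1)}v)\,S^{-1}((a^*)_{(2)})\,b,
\]
and these finite rank operators span a dense subspace of $\K$.

We will need two standard lemmas.

\begin{lemma}\label{lem:inv}
If $\alpha$ is an action and $s$ is a projection with $\alpha(s)\leq s\ot1$, then $s$ is invariant.
\end{lemma}
\begin{proof}
The range of $s$ is stable under the $*$-algebra $B_U$, where $U$ is the unitary implementation. Hence $s\ot1$ commutes with $U$.
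\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\nu\in L^1(\G)$. If $b\in\N_\varphi$, then $(\id\ot\nu)\Delta(b)\in\CG$. If $b\in\N_\psi$, then $(\nu\ot\id)\Delta(b)\in\CG$.
\end{lemma}
\begin{proof}
For a dense set of $\nu$, there is a vector $\eta$ with $\nu(y)=\langle\Lambda_\varphi(y),\eta\rangle$ for all $y\in\N_\varphi$. For these $\nu$, the definition of $W$ gives $(\id\ot\nu)\Delta(b)=(\id\ot\omega_{\Lambda_\varphi(b),\eta})(W^*)\in\CG$. The second statement is the first one for the opposite coproduct.
\end{proof}

\section{Properness of the action and the invariant delta-form}\label{sc:proper}

Fix an action $\alpha$ on $M=\ell^\infty\bigoplus_iM_i$, and put $\alpha_i(x)=(1_i\ot1)\alpha(x)$. Then
\begin{equation}\label{eq:equiv}
(\id\ot\Delta)\alpha_i=(\alpha_i\ot\id)\alpha.
\end{equation}
We first pass from one small coefficient to vanishing at infinity on whole orbits.

\begin{lemma}\label{lem:spread}
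Suppose that $a=(\omega\ot\id)\alpha(x)$ is a nonzero small positive coefficient. There is an invariant central projection $c$ with $cx\neq0$ such that $\alpha_i(M_0)\subset M_i\ot\CG$ whenever $1_i\leq c$.
\end{lemma}
\begin{proof}
Let $U$ be the unitary implementation, acting on $H$. Each $1_iH$ is finite-dimensional. Put
\[
H'=\{\eta\in H\mid u(\xi,\eta)\in\CG\text{ for all }\xi\in H\}.
\]
By \eqref{eq:transl}, this closed subspace is stable under $B_U$, so it reduces $U$. In particular, $u(\xi,\eta)\in\CG$ also when $\xi\in H'$ and $\eta\in H$.

Every $y\in M_0$ is a finite sum $\sum_k\eta_k\eta_k'^*$ of rank one operators. Thus
\begin{equation}\label{eq:prod}
(\xi^*\ot1)\alpha(y)(\xi'\ot1)=\sum_ku(\xi,\eta_k)u(\xi',\eta'_k)^*.
\end{equation}
So $\alpha_i(y)$ is a finite sum $\sum_lm_l\ot a_l$, where the $a_l$ are multipliers of $\CG$. For $\xi\in1_iH$ and $\eta\in H'$ we obtain $u(\xi,y\eta)=\sum_la_lu(m_l^*\xi,\eta)\in\CG$. Hence $H'$ is an $M$-submodule.

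Let $M(1-c)$ be the kernel of the representation of $M$ on $H'$. Since $\alpha(1-c)$ vanishes on $H'\ot L^2(\G)$, we have $\alpha(1-c)\leq(1-c)\ot1$. By lemma \ref{lem:inv}, $c$ is invariant. If $1_i\leq c$, then vector functionals from $1_iH'$ span $M_i^*$, and \eqref{eq:prod} gives $\alpha_i(M_0)\subset M_i\ot\CG$.

It remains to show that $cx\neq0$. Write $\omega=\omega_{\xi,\xi}$, and let $\eta_k$ be the images under $x^{1/2}$ of an orthonormal basis. Then $a=\sum_ku(\xi,\eta_k)u(\xi,\eta_k)^*$. Choose $\eta=\eta_k$ with $b=u(\xi,\eta)\neq0$, so that $bb^*\leq a$. Since $a$ is small, either $b\in\CG$, or $b^*\in\N_\varphi$, or $b^*\in\N_\psi$. In each case, lemma \ref{lem:smooth} and \eqref{eq:transl} provide $\xi'\in H$ and $T\in B_U+\C1$ with
\[
0\neq u(\xi',T\eta)\in\CG.
\]
Let $E\in B_U'$ be the projection onto $[B_U\xi']$. By \eqref{eq:transl}, $u(\zeta,ET\eta)=u(E\zeta,T\eta)\in\CG$ for all $\zeta$, and this is nonzero for $\zeta=\xi'$. So $0\neq ET\eta\in H'$. It follows that $T\eta$, and therefore $\eta$, is not orthogonal to $H'$. Hence $c\eta\neq0$ and $cx\neq0$.
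\end{proof}

The main step is to deduce integrability from vanishing at infinity. We have no invariant weight at this point, and hence no information on how the modular groups act on coefficients. We therefore average over the stabiliser of a matrix block.

\begin{proposition}\label{prop:average}
Let $D=M_n(\C)$, let $\beta\colon D\to D\ot\CG$ be a nonzero $*$-homomorphism, and put $P=\beta(1)$. Assume that
\begin{equation}\label{eq:partial}
(P\ot1)(\id\ot\Delta)\beta(x)=(\beta\ot\id)\beta(x)\qquad(x\in D).
\end{equation}
Then there is a nonzero projection $r\in D$ such that $(\tr\ot\varphi)\beta(r)$ and $(\tr\ot\psi)\beta(r)$ are finite. Here $\tr$ is the normalised trace.
\end{proposition}
\begin{proof}
Choose $r$ minimal among the nonzero projections with $\beta(r)\leq r\ot1$. Then $\beta$ maps $rDr$ into $rDr\ot\CG$, and multiplying \eqref{eq:partial} by $\beta(r)\ot1$ shows that this restriction satisfies the same hypothesis. So we may assume that $r=1$, that is,
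\begin{equation}\label{eq:irred}
\text{the only nonzero projection $s\in D$ with $\beta(s)\leq s\ot1$ is $s=1$.}
\end{equation}

\emph{Step 1: a compact convex set.} Let $\mathcal S$ be the convex set of normal unital completely positive maps $\rho\colon D\ot\LG\to D$ with $\rho\beta=\id$. Define $\Phi_\rho=(\rho\ot\id)(\id\ot\Delta)$ on $D\ot\LG$. Since $\rho(P)=1$, we have $\rho(Py)=\rho(y)=\rho(yP)$ for all $y$. So \eqref{eq:partial} gives $\Phi_\rho\beta=\beta$. Consequently $\rho\Phi_{\rho'}\in\mathcal S$ for $\rho,\rho'\in\mathcal S$, and coassociativity gives $\Phi_\rho\Phi_{\rho'}=\Phi_{\rho\Phi_{\rho'}}$.

Since $P\in D\ot\CG$, we can choose $e\in\CG\cap\N_\varphi\cap\N_\psi$ with $\norm{(1\ot e)P-P}\leq1/4$. Put $a=e^*e$, so that $P(1\ot a)P\geq P/2$. Let $\mathcal C$ be the weak$^*$ closure of $\{\Phi_\rho(1\ot a)\mid\rho\in\mathcal S\}$. It is compact, convex and stable under every $\Phi_\rho$. As $P$ is in the multiplicative domain of $\Phi_\rho$, all $y\in\mathcal C$ satisfy $y\geq0$ and $PyP\geq P/2$. In particular, $0\notin\mathcal C$.

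Put $\nu_\rho=\tr(\rho(1\ot\,\cdot\,))$. Then $(\tr\ot\id)\Phi_\rho(1\ot a)=(\nu_\rho\ot\id)\Delta(a)$. By left invariance, \eqref{eq:delta} and lower semicontinuity,
\begin{equation}\label{eq:bounds}
(\tr\ot\varphi)(y)\leq\varphi(a),\qquad(\tr\ot\psi)(y)\leq\psi(a)\sup_{\rho\in\mathcal S}\nu_\rho(\delta^{-1})\qquad(y\in\mathcal C).
\end{equation}

\emph{Step 2: there is $y\in\mathcal C$ with}
\begin{equation}\label{eq:star}
(\beta\ot\id)(y)\leq(\id\ot\Delta)(y).
\end{equation}
Write $\beta(x)=\sum_kv_kxv_k^*$, where the $v_k\colon\C^n\to\C^n\ot L^2(\G)$ are isometries with orthogonal ranges. Take a finite set $F$ of indices so large that the matrices $(1\ot\eta^*)v_k$, for $k\in F$ and $\eta\in L^2(\G)$, span the same space as they do for all $k$. Put
\[
\rho=|F|^{-1}\sum_{k\in F}v_k^*(\,\cdot\,)v_k\in\mathcal S.
\]
By the Markov--Kakutani theorem, there are $y\in\mathcal C$ with $\Phi_\rho(y)=y$ and a state $\chi$ on $D$ with $\chi(\rho(x\ot1))=\chi(x)$ for all $x$. The support $s$ of $\chi$ satisfies $((1-s)\ot1)v_ks=0$ for $k\in F$, hence for all $k$. So $\beta(s)\leq s\ot1$, and $\chi$ is faithful by \eqref{eq:irred}.

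The faithful weight $\chi\ot\varphi$ is finite on $y$, hence on $y^2$. Left invariance, applied to the matrix entries of $y^2$, shows that it takes the same value on $\Phi_\rho(y^2)$ as on $y^2$. Setting $X_k=(\id\ot\Delta)(y)(v_k\ot1)-(v_k\ot1)y$, we have
\[
|F|^{-1}\sum_{k\in F}X_k^*X_k=\Phi_\rho(y^2)-y^2.
\]
Hence $X_k=0$ for $k\in F$. Each equation $X_k=0$ is a weak$^*$ closed condition on $y$, so by compactness one $y\in\mathcal C$ satisfies all of them. For this $y$ we get $(\id\ot\Delta)(y)(P\ot1)=(\beta\ot\id)(y)$. The right side is self-adjoint, so the factors on the left commute, and \eqref{eq:star} follows.

\emph{Step 3: if $\theta\in\{\varphi,\psi\}$ and $(\tr\ot\theta)(y)<\infty$, then $(\tr\ot\theta)(P)<\infty$.} The positive $x\in D$ with $(\tr\ot\theta)\beta(x)<\infty$ form a hereditary cone, which equals $(sDs)^+$ for a projection $s$. Let $y'\geq0$ satisfy \eqref{eq:star} and $(\tr\ot\theta)(y')<\infty$. For positive $\nu$ with $\nu(\delta)<\infty$, right invariance or \eqref{eq:delta} gives
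\[
(\tr\ot\theta)\beta((\id\ot\nu)(y'))\leq\theta\bigl((\id\ot\nu)\Delta((\tr\ot\id)(y'))\bigr)<\infty.
\]
Such $\nu$ span a dense subspace of $L^1(\G)$, so $y'\in sDs\ot\LG$. Taking $y'=y$ shows that $s\neq0$. By \eqref{eq:partial} we may also take $y'=\beta(s)$, which gives $\beta(s)\leq s\ot1$. Thus $s=1$.

\emph{Step 4: the two Haar weights.} By \eqref{eq:bounds} and step 3, $\theta_0=(\tr\ot\varphi)\beta$ is a finite faithful positive functional on $D$. Put $h=(\theta_0\ot\id)(P)$. The element $P$ satisfies \eqref{eq:star}, and applying $\tr\ot\varphi\ot\nu$ to that inequality gives
\[
\nu(h)\leq\theta_0(1)\nu(\delta)\qquad(\nu\in L^1(\G)^+).
\]
We also have $P\leq n\,(1\ot(\Tr\ot\id)(P))$, which is at most a multiple of $1\ot h$. So there is $C>0$ with $\norm{P\zeta}^2\leq C\norm{(1\ot\delta^{1/2})\zeta}^2$ on the domain of $1\ot\delta^{1/2}$. For $g_m=\delta^{-1}1_{[1/m,m]}(\delta)$, this gives $\norm{P(1\ot g_m)P}\leq C$. Therefore
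\[
\rho(1\ot g_m)=\rho(P(1\ot g_m)P)\leq C\qquad(\rho\in\mathcal S).
\]
Letting $m\to\infty$, we find $\nu_\rho(\delta^{-1})\leq C$. Now \eqref{eq:bounds} and step 3 give $(\tr\ot\psi)(P)<\infty$.
\end{proof}

\begin{lemma}\label{lem:integrable}
If $\alpha_i(M_i)\subset M_i\ot\CG$, then the weights $(\tr\ot\varphi)\alpha_i$ and $(\tr\ot\psi)\alpha_i$ are finite on $M_0^+$.
\end{lemma}
\begin{proof}
Let $\theta$ be either of these weights, and let $Ms$ be the weak$^*$ closure of the left ideal $\N_\theta$, with $s$ a projection. Suppose that $x\geq0$ and $\theta(x)<\infty$. By \eqref{eq:equiv}, together with \eqref{eq:delta} or right invariance, $\theta((\id\ot\nu)\alpha(x))<\infty$ for all positive $\nu$ with $\nu(\delta)<\infty$. So $\alpha(x)\in sMs\vt\LG$. These $x$ span a weak$^*$ dense subspace of $sMs$, and lemma \ref{lem:inv} shows that $s$ is invariant.

Suppose that $e=1_i(1-s)\neq0$. Since $1-s$ is invariant, $\alpha_i$ restricts to a $*$-homomorphism $\beta\colon eMe\to eMe\ot\CG$. Multiplying \eqref{eq:equiv} by $\alpha_i(e)\ot1$ gives \eqref{eq:partial}. Hence there is a nonzero projection $r\leq e$ with $\theta(r)<\infty$: use proposition \ref{prop:average} if $\beta\neq0$, and take $r=e$ otherwise. Then $r\leq s$, a contradiction.

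So $e=0$ and $\alpha_i(1-s)=0$. Thus $\theta(1-s)=0$, which forces $s=1$. For each $j$, the subspace $1_j\N_\theta\subset\N_\theta$ is now dense in $M_j$, and hence equal to it.
\end{proof}

\begin{lemma}\label{lem:deltaform}
If all the weights $(\tr\ot\psi)\alpha_i$ are finite on $M_0^+$, then $\alpha$ preserves a delta-form.
\end{lemma}
\begin{proof}
Write $\ker\alpha_i=M(1-q_i)$. By \eqref{eq:equiv} and lemma \ref{lem:inv}, $q_i$ is invariant. An invariant central projection $q$ satisfies $\alpha_i(q)=1_iq\ot1$. So $q\geq q_i$ if $q\geq1_i$, and $qq_i=0$ otherwise. It follows that $1_i\leq q_i$, and that any two of the $q_i$ are equal or orthogonal. Treating the summands $Mq_i$ separately, we may fix $i$ and assume that $\alpha_i$ is injective.

Then $\partial=(\tr\ot\psi)\alpha_i$ is an nsf weight, which $\alpha$ preserves by \eqref{eq:equiv} and right invariance. Let $\Lambda$ be its GNS map and $H_j=\Lambda(M_j)$. Let $\Lambda(y)$ run through a union of orthonormal bases of the $H_j$. By invariance,
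\[
U(\Lambda(x)\ot\eta)=\sum_y\Lambda(y)\ot u_{y,x}\eta\qquad(x\in M_0)
\]
defines an isometry in $B(L^2(M,\partial))\vt\LG$. The action property gives $(\id\ot\Delta)U=U_{12}U_{13}$.

Such an isometry is unitary \cite{BDS13}. Indeed, $Q=UU^*$ satisfies $(\id\ot\Delta)Q=U_{12}Q_{13}U_{12}^*\leq Q_{12}$. Lemma \ref{lem:inv}, for the action $\id\ot\Delta$, makes this an equality, and so $Q=1$.

Let $m_j\colon H_j\ot H_j\to H_j$ be the multiplication, extended by zero. Since $m_jm_j^*$ is an $M_j$-bimodule map, it equals $c_j1_j$ for a scalar $c_j>0$. Consider $X=(m_i\ot1)U_{13}U_{23}$. As $\alpha_i$ is multiplicative,
\[
X(\Lambda(x)\ot\Lambda(x')\ot\eta)=(1_i\ot1)U(\Lambda(xx')\ot\eta).
\]
So $X$ vanishes on $H_j\ot H_k\ot L^2(\G)$ when $j\neq k$, and equals $(1_i\ot1)U(m_j\ot1)$ there when $j=k$. Since $U(1_j\ot1)U^*=\alpha(1_j)$, computing $XX^*$ in two ways gives
\[
c_i(1_i\ot1)=\sum_jc_j\,\alpha_i(1_j).
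\]
The $\alpha_i(1_j)$ are nonzero orthogonal projections, so $c_j=c_i$ for all $j$. Hence $c_i\partial$ is a delta-form.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
Take $c$ from lemma \ref{lem:spread} and restrict $\alpha$ to $Mc$. By lemmas \ref{lem:spread} and \ref{lem:integrable}, the matrix entries of $\alpha_i(x)$ lie in $\CG\cap\mathcal M_\varphi\cap\mathcal M_\psi$ for all $1_i\leq c$ and $x\in M_0c$. Lemma \ref{lem:deltaform} supplies an invariant delta-form, and the action is proper. By theorem \ref{thm:R}, $\G$ is algebraic.
\end{proof}

\begin{corollary}\label{cor:equiv}
Let $\alpha$ be any action on a direct sum of matrix algebras. Let $\mathcal U$ be the span of the elements $(\omega\ot\id)\alpha(x)$ with $\omega$ and $x$ finitely supported. The following are equivalent.
\begin{enumerate}
\item $\mathcal U\subset\CG$.
\item $\mathcal U\subset\mathcal M_\varphi$.
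\item $\mathcal U\subset\mathcal M_\psi$.
\item For each $j$, some nonzero positive coefficient $(\omega\ot\id)\alpha(x)$ with $x\in M_j$ is small.
\item $\alpha$ preserves a delta-form and is proper.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\alpha$ is injective, each of the conditions implies 4. The projection $c$ constructed in lemma \ref{lem:spread} depends only on $\alpha$, so 4 implies $c=1$. The preceding proof then gives all the conditions.
\end{proof}

\section{Regularity and duality}\label{sc:regular}

\begin{lemma}\label{lem:compact}
Let $\G$ be regular, and let $U$ be the unitary implementation of an action. Then $(\id\ot\nu)(U(k\ot1)U^*)$ is compact for every compact operator $k$ and every $\nu\in L^1(\G)$.
\end{lemma}
\begin{proof}
Let $\K_l$ denote the compact operators on leg $l$. From $U_{13}V_{23}=U_{12}^*V_{23}U_{12}$ and regularity we get
\[
[\K_1U_{13}\K_2\K_3]=[\K_1\K_2U_{13}V_{23}\K_3]=[\K_1\K_2V_{23}\K_3U_{12}]=[\K_1\K_2\K_3].
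\]
So $(\K\ot1)U(1\ot\K)$ consists of compact operators. By \eqref{eq:impl}, the same holds for $U^*$. The claim follows on writing $k=k_1^*k_2$ and $\nu=\nu'(k_3^*\,\cdot\,k_4)$ with all $k_l$ compact.
\end{proof}

\begin{proof}[Proof of the equivalences in theorem \ref{thm:B}]
The implications $4\Rightarrow1\Rightarrow2$ were recalled in section \ref{sc:prelim}.

Assume 2, and let $Mq$ be the sum of all finite-dimensional summands of $M$. In the standard representation, the elements of $M$ which are compact operators form a weak$^*$ dense subalgebra of $Mq$. Lemma \ref{lem:compact} therefore gives $\alpha(Mq)\subset Mq\vt\LG$. By lemma \ref{lem:inv}, $q$ is invariant, which is 3.

If 3 holds, the given coefficient equals $(\omega\ot\id)\alpha(xq)$. Theorem \ref{thm:A}, applied to $Mq$, gives 4.
\end{proof}

A \emph{group-like projection} is a nonzero projection $p\in\LG$ with $\Delta(p)(p\ot1)=p\ot p$. Let $M$ be the von Neumann algebra generated by $p$ and the elements $(\id\ot\nu)\Delta(p)$. Then $\Delta$ restricts to an action on $M$. The projection $p$ is central in $M$ and $Mp=\C p$. The corresponding normal character $\omega$ satisfies $(\omega\ot\id)\Delta(p)=p$. So theorem \ref{thm:B} applies whenever $p$ is small.

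\begin{corollary}\label{cor:grouplike}
If $\G$ has a small group-like projection, then $\G$ is algebraic if and only if it is regular. In that case, it acts properly on a discrete quantum space.
\end{corollary}

The next example completes the proof of theorem \ref{thm:B}.

\begin{example}
Fix a prime $\ell$, and let $L$ be the group of affine maps $t\mapsto at+b$ of $\mathbb Q_\ell$. Let $G_1$ and $G_2$ be the stabilisers of $1$ and $0$. They intersect trivially, and $G_1G_2=\{g\mid g(0)\neq1\}$ is a proper open subset of full measure. Write $g=p_1(g)p_2(g)$ on this set. The bicrossed product $\G$ of this matched pair has the multiplicative unitary $W$ on $L^2(L\times L)$ induced by
\[
w(g,h)=\bigl(g\,p_1(p_2(g)^{-1}h),\ p_2(g)^{-1}h\bigr),
\]
with the usual Radon--Nikodym factor \cite{BSV03}. By \cite[Section 3]{BSV03}, a bicrossed product is regular if and only if the product map $G_1\times G_2\to L$ is a homeomorphism onto $L$. So $\G$ is not regular.

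Let $K$ be the compact open subgroup given by $a\in1+\ell\mathbb Z_\ell$ and $b\in\ell\mathbb Z_\ell$. The maps $t\mapsto(1-b)t+b$ show that $K=(K\cap G_1)(K\cap G_2)$. Now $w$ is the composition of $(g,h)\mapsto(g,p_2(g)^{-1}h)$ and $(g,h)\mapsto(gp_1(h),h)$. Both restrict to measure-preserving bijections of $K\times K$. Hence the normalised indicator function $\xi$ of $K$ satisfies $W(\xi\ot\xi)=\xi\ot\xi$.

Put $p=(\id\ot\omega_{\xi,\xi})(W)\in\CG$. Then $p\xi=\xi$, and slicing $W_{12}W_{13}=W_{23}W_{12}W_{23}^*$ gives $p^2=p$. Being contractive, $p$ is a nonzero projection, and $W(\eta\ot\xi)=\eta\ot\xi$ for $\eta$ in its range. Consequently,
\[
(p\ot1)\Delta(p)=(p\ot1\ot\xi^*)W_{13}W_{23}(1\ot1\ot\xi)=p\ot p.
\]
Thus $\G$ has a group-like projection in $\CG$ and is not algebraic. By proposition \ref{prop:average} with $D=\C$, both Haar weights are even finite on $p$.
\end{example}

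\begin{proof}[Proof of the first part of theorem \ref{thm:C}]
If $\alpha$ is an action of $\G$ on $M$, then $(\mathrm{op}\ot R)\alpha$ defines an action on $M^{\mathrm{op}}$ for the opposite coproduct. By theorem \ref{thm:A}, the property in question is therefore unchanged when the coproduct is reversed. It is also unchanged on passing to the commutant quantum group, which is isomorphic to the opposite one. So the conventions for the dual and for left or right actions do not matter. By biduality, it suffices to prove one implication.

Let $\alpha$ be a proper action on a discrete quantum space $M$. Consider the operator valued weight $T=(\id\ot\varphi)\alpha$ from $M$ to the fixed point algebra $M^\alpha$ \cite[Proposition 1.3]{Vae01}. Each $T(1_j)$ is finite on every block. Its spectral projections $e_m=1_{[0,m]}(T(1_j))\in M^\alpha$ thus increase to $1$, and $T(e_m1_je_m)$ is bounded. So $T$ is semifinite, that is, $\alpha$ is integrable. By \cite[Theorem 5.3]{Vae01}, for an integrable action there is a normal representation of $M\rtimes\G$ on the standard Hilbert space $H$ of $M$ which sends $\alpha(x)$ to $x$.

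Take a minimal projection $e\in M$ and put $N=\alpha(e)(M\rtimes\G)\alpha(e)$. This algebra has a normal unital representation on the finite-dimensional space $eH$. So it has a nonzero finite-dimensional summand $Nz$.

The dual action $\hat\alpha$ is integrable and has fixed point algebra $\alpha(M)$ \cite[Proposition 2.5, Theorem 2.7]{Vae01}. It therefore restricts to an integrable action on $N$ whose fixed points are scalars. The associated operator valued weight is an nsf weight on $N$, which must be finite on $z$. For a state $\omega$ supported on $z$, the positive coefficient $(\omega\ot\id)\hat\alpha(z)$ thus has finite nonzero Haar weight. Finally, $\G$ is algebraic, so $\G$ and $\widehat\G$ are regular. Theorem \ref{thm:B} now applies to $\hat\alpha$ on $N$.
\end{proof}

\section{Algebraic quantum groups with a compact open subgroup}\label{sc:converse}

In this section, $\G$ is algebraic with multiplier Hopf $*$-algebra $A$, and $\widehat\G$ is unimodular. We use Sweedler notation. Put $d=\delta^{1/2}$. Unimodularity of $\widehat\G$ gives $\sigma^\varphi_t=\tau_t$ and $\sigma^\psi_t=\tau_{-t}$ \cite{KV03}. Since $\sigma^\psi_t=\mathrm{Ad}(\delta^{it})\sigma^\varphi_t$, it follows that $\sigma^\varphi_t=\mathrm{Ad}(d^{-it})$. For $a,b\in A$ we thus have
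\begin{equation}\label{eq:KMS}
S^2(a)=d^{-1}ad,\qquad\varphi(ab)=\varphi(bS^2(a)),\qquad\psi(ba)=\psi(S^2(a)b).
\end{equation}
The weight $\varphi_0=\varphi(d^{1/2}\cdot d^{1/2})$ is an nsf trace, and $\varphi_0\leq(\varphi+\psi)/2$.

Call a central projection $y\in\LG$ \emph{bounded} if $\norm{ey-y}\leq1/2$ for some $e\in A$. Then $ey$ is invertible in $\LG y$, so $y=eh$ for some $h\in\LG$. Also $y\leq4e^*e$, so both Haar weights are finite on $y$. If $f\in\CG$ is positive and central, then $1_{[t,\infty)}(f)$ is bounded for every $t>0$, because $A$ is dense in $\CG$.

Let $H$ be the completion of $A$ for $\langle v,v'\rangle=\psi(v'^*v)$. The representation $V$ on $H$ is given by $V(v\ot b)=\Delta(v)(1\ot b)$. We also use the adjoint action and the associated operator,
\[
\pi(a)v=a_{(2)}vS^{-1}(a_{(1)}),\qquad Z(v\ot v')=v_{(1)}\ot\pi(v_{(2)})v'\qquad(a,v,v'\in A).
\]

\begin{lemma}\label{lem:braid}
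The map $\pi$ extends to a nondegenerate $*$-representation of $A$ on $H$, and $Z$ extends to a unitary with
\begin{equation}\label{eq:YD}
Z_{12}V_{13}V_{23}=V_{23}V_{13}Z_{12}.
\end{equation}
If $\Sigma$ is the flip, then $B=Z^*\Sigma$ satisfies the braid relation, and $B_{12}$ commutes with $V_{13}V_{23}$. If $z$ is a central projection with $\psi(z)<\infty$, then $\pi(a)\Lambda_\psi(z)=\varepsilon(a)\Lambda_\psi(z)$ for all $a\in A$.
\end{lemma}
\begin{proof}
The adjoint action makes $A$ a unital $A$-module. By \eqref{eq:KMS},
\[
\langle\pi(a)v,v'\rangle=\psi(S(a_{(1)})v'^*a_{(2)}v)=\langle v,\pi(a^*)v'\rangle.
\]
Right invariance now shows that $Z$ is isometric on $A\ot A$. Its inverse is $v\ot v'\mapsto v_{(1)}\ot\pi(S(v_{(2)}))v'$, so $Z$ extends to a unitary. Its slices by vectors from $A$ in the first leg span $\pi(A)$, which therefore consists of bounded operators.

We have $\Delta(\pi(a)v)=\pi(a_{(2)})v_{(1)}\ot a_{(3)}v_{(2)}S^{-1}(a_{(1)})$. Hence both sides of \eqref{eq:YD} send $v\ot v'\ot b$ to
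\[
v_{(1)}\ot\pi(v_{(2)})v'_{(1)}\ot v_{(3)}v'_{(2)}b.
\]
The same calculation, with $A$ acting through $\pi$ on the last leg, gives $Z_{12}Z_{13}Z_{23}=Z_{23}Z_{13}Z_{12}$. These two identities are the assertions about $B$. Finally, $\psi(z\,\pi(a)v)=\psi(S(a_{(1)})a_{(2)}vz)=\varepsilon(a)\psi(zv)$, which proves the last statement.
\end{proof}

For a nonzero central projection $z$ with $\psi(z)<\infty$, put
\[
\xi=\psi(z)^{-1/2}\Lambda_\psi(z),\qquad Y=V(\xi\ot1),\qquad f=(\xi^*\ot1)Y=\psi(z)^{-1}(\psi(z\,\cdot\,)\ot\id)\Delta(z).
\]
Then $f\in\CG$ is nonzero and $0\leq f\leq1$. Since $Z$ fixes $H\ot\xi$ pointwise, \eqref{eq:YD} gives
\begin{equation}\label{eq:Y}
Z_{12}V_{13}(1\ot Y)=(1\ot Y)V.
\end{equation}
It follows that $V$ commutes with $1\ot f$, and with $1\ot Y^*(T\ot1)Y$ for every $T\in\pi(A)'$. So $f$ and these $Y^*(T\ot1)Y$ are central.

We will show that $\norm f=1$. For classical groups, this is the observation behind the Steinhaus theorem, and it follows by evaluating at the identity. Here the counit need not be bounded on $\CG$, and we use a growth estimate instead.

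The unitaries $\pi(d^{it})\colon v\mapsto d^{it}vd^{-it}$ lie in $\pi(A)''$. Given a nonzero finite rank projection $P\in\pi(A)'$, choose an orthonormal basis $(\zeta_j)$ of $PH$ with $\pi(d^{it})\zeta_j=\lambda_j^{it}\zeta_j$, and put
\[
Q=\sum_j\lambda_j^{-1}\zeta_j\zeta_j^*.
\]
By \eqref{eq:KMS}, $Qv=PS^2(v)$ and $Q\pi(a)=\pi(S^2(a))Q$ for $v,a\in A$. Let $B_l$ be $B$ acting on legs $l,l+1$. Let $\Pi_m$ be the projection onto the vectors of $H^{\ot m}$ fixed by $B_1,\dots,B_{m-1}$.

\begin{lemma}\label{lem:growth}
We have
\[
\Tr(Q^{\ot m}\Pi_m)\leq\prod_{k=1}^m\frac{\Tr(Q)+k-1}{k}.
\]
In particular, the left side grows at most polynomially in $m$.
\end{lemma}
\begin{proof}
Let $\Tr_Q=\Tr(Q\,\cdot\,)\ot\id$ be the weighted partial trace over the first leg. For $v\in A$,
\[
\Tr_Q(B)v=\pi(S(v_{(2)}))Qv_{(1)}=Q\pi(S^{-1}(v_{(2)}))v_{(1)}=Q\bigl(S^{-1}(v_{(2)})v_{(1)}S^{-2}(v_{(3)})\bigr)=QS^{-2}(v)=Pv.
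\]
The Sweedler sums here are covered by inserting an element $e\in A$ with $\pi(e)P=P$, which exists because $PH$ is finite-dimensional. Thus $\Tr_Q(B)=P$.

On $H^{\ot k}$, put $c_0=1$, $c_j=B_j\cdots B_1$ and $C=\frac1k\sum_{j=0}^{k-1}c_j$. Let $\Pi'=1\ot\Pi_{k-1}$. The braid relations give $B_lc_j=c_jB_{l+1}$ for $1\leq l<j$. So for $0\leq l<j$ we have
\[
c_l^*c_j=(B_j\cdots B_2)\,B_1\,(B_{l+1}\cdots B_2)^{-1},\qquad\text{whence}\qquad\Pi'c_l^*c_j\Pi'=\Pi'B_1\Pi'.
\]
The positive operator $\Pi'C^*C\Pi'$ is the identity on the range of $\Pi_k$. Therefore
\[
\Pi_k\leq\Pi'C^*C\Pi'=\frac1k\Pi'+\frac{k-1}{2k}\Pi'(B_1+B_1^*)\Pi'.
\]
Applying $\Tr_Q$ and using $P\leq1$, we find $\Tr_Q(\Pi_k)\leq\frac1k(\Tr(Q)+k-1)\Pi_{k-1}$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $U$ be a unitary representation, and suppose that $F=u(\eta,\eta)$ is positive with $\varphi_0(F)<\infty$. If $w=u(\zeta,\eta)$ satisfies $w^*\in\N_\varphi$, then $\varphi(ww^*)\leq\varphi_0(F)\norm\zeta^2$.
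\end{lemma}
\begin{proof}
For $a\in A$, the functionals $\nu=\varphi(\,\cdot\,a)$ and $\nu^\sharp=\varphi(a^*S(\,\cdot\,))$ extend normally, and $U(\nu)^*=U(\nu^\sharp)$. For $x\in A$, strong left invariance gives
\[
(\nu^\sharp\ot\nu)\Delta(x)=\varphi(a^*a_{(1)})\varphi(xa_{(2)})=\varphi_0(xb),\qquad b=\varphi(a^*a_{(1)})a_{(2)}d^{-1}.
\]
With $v=ad^{-1}$, we have $b=(\psi\ot\id)((v^*\ot1)\Delta(v))$. This is a coefficient of $V$, so $\norm b\leq\psi(v^*v)=\varphi(a^*a)$. By normality, we may take $x=F$ above. Thus
\[
|\varphi(wa)|^2=|\langle U(\nu)\eta,\zeta\rangle|^2\leq\norm\zeta^2\varphi_0(Fb)\leq\norm\zeta^2\varphi_0(F)\varphi(a^*a).
\]
Since $\Lambda_\varphi(A)$ is dense, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:steinhaus}
If $z$ is a nonzero bounded central projection, then $\norm f=1$.
\end{proposition}
\begin{proof}
By \eqref{eq:delta}, $\varphi(f)=\psi(f)=\varphi(z)$, so $\varphi_0(f)<\infty$. Let $P$, $Q$, $\zeta_j$ and $\lambda_j$ be as above, and consider the central element
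\[
X_P=Y^*(P\ot1)Y=\sum_jw_j^*w_j,\qquad w_j=(\zeta_j^*\ot1)Y.
\]
We first show that $\norm{X_P}\leq\norm f$.

As $\xi\xi^*\leq z$, we have $w_jw_j^*\leq(\omega_{\zeta_j,\zeta_j}\ot\id)\Delta(z)$, so $w_j^*\in\N_\varphi$. Next, multiply \eqref{eq:Y} on the right by $d^{it}\ot1$. Using $V(d^{it}\ot1)=(d^{it}\ot d^{it})V$ and $Z(d^{it}\ot1)=(d^{it}\ot\pi(d^{it}))Z$, we obtain $(\pi(d^{it})\ot d^{it})Y=Yd^{it}$. Hence $\sigma^\varphi_t(w_j)=\lambda_j^{it}w_j$.

For a multi-index $J=(j_1,\dots,j_m)$, write $w_J$, $\lambda_J$ and $\zeta_J$ for the corresponding products and tensor product. Then $\varphi(w_J^*w_J)=\lambda_J^{-1}\varphi(w_Jw_J^*)$. Centrality of $X_P$ gives $X_P^m=\sum_Jw_J^*w_J$.

Consider the representation $U=V_{1,m+1}\cdots V_{m,m+1}$ and the vector $\eta=\xi^{\ot m}$. By lemma \ref{lem:braid}, $\Pi_m$ commutes with $U$ and fixes $\eta$. So $u(\eta,\eta)=f^m$ and $w_J=u(\Pi_m\zeta_J,\eta)$. Lemma \ref{lem:frame} now gives
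\[
\varphi(X_P^m)\leq\varphi_0(f^m)\sum_J\lambda_J^{-1}\norm{\Pi_m\zeta_J}^2\leq\norm f^{m-1}\varphi_0(f)\,\Tr(Q^{\ot m}\Pi_m).
\]
Since $\varphi$ is faithful, $\liminf_m\varphi(X_P^m)^{1/m}\geq\norm{X_P}$. Taking $m$-th roots and using lemma \ref{lem:growth}, we conclude that $\norm{X_P}\leq\norm f$.

It remains to find $P$ with $\norm{X_P}$ close to $1$. Put $\omega=\varphi(z\,\cdot\,)$ and $\kappa=(\id\ot\omega)(YY^*)$. Since $V$ is the unitary implementation of $\Delta$, lemma \ref{lem:compact} shows that $\kappa$ is compact. For $a,x\in A$, the modular property gives
\[
\omega(a_{(1)}xS(a_{(2)}))=\omega(S^{-1}(a_{(2)})a_{(1)}x)=\varepsilon(a)\omega(x).
\]
This says that $(\id\ot\omega)(V(1\ot x)V^*)=\omega(x)1$ for $x\in A$, and by normality for all $x\in\LG$. From \eqref{eq:Y} we have
\[
V_{13}(YY^*)_{23}V_{13}^*=Z_{12}^*(YY^*)_{23}Z_{12}.
\]
Applying $\omega$ to the third leg shows that $1\ot\kappa$ commutes with $Z$. So $\kappa\in\pi(A)'$.

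If $\zeta\in\ker\kappa$ and $w=(\zeta^*\ot1)Y$, then $\omega(ww^*)=0$, so $wz=zw=0$. Hence $(s\ot1)Yz=Yz$, where $s$ is the support of $\kappa$. Letting $P$ increase to $s$ through finite rank spectral projections of $\kappa$, we get $X_Pz\to z$ strongly. Thus $\norm{X_P}\to1$.
\end{proof}

\begin{proof}[Proof of the second part of theorem \ref{thm:C}]
Applying $R$ if necessary, we have a nonzero central projection $z$ with $\psi(z)<\infty$. The associated $f$ has a nonzero bounded spectral projection. Starting again from that projection, we may assume that $z$ is bounded.

Put $g=2-2f$ and $y_t=1_{[0,t^2]}(g)$. These projections are central. They are nonzero for $t>0$ by proposition \ref{prop:steinhaus}, and bounded for $t\leq1$. We have $g=D^*D$ with $D=Y-\xi\ot1$, and $(\id\ot\Delta)(D)=V_{12}D_{13}+D_{12}$. Hence $\Delta(g)\leq4t^2$ on the range of $y_t\ot y_t$. This projection commutes with $\Delta(g)$, so
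\begin{equation}\label{eq:nbhd}
y_t\ot y_t\leq\Delta(y_{2t}).
\end{equation}

Fix a nonzero $v\in A$. For $0<t\leq1$, put
\[
E_t=\{(\id\ot\nu)(\Delta(v)(1\ot y_t))\mid\nu\in L^1(\G)\}.
\]
Since $y_t=eh$ with $e\in A$, this is a finite-dimensional subspace of $A$. It is nonzero by right invariance, and it decreases as $t$ decreases. So there is $t\leq1/2$ with $E_t=E_{2t}$. Call this space $E$. By \eqref{eq:nbhd},
\[
(\Delta\ot\id)(\Delta(v)(1\ot y_t))\,(1\ot y_t\ot1)=(\id\ot\Delta)(\Delta(v)(1\ot y_{2t}))\,(1\ot y_t\ot y_t).
\]
Slicing the last leg gives $\Delta(E)(1\ot y_t)\subset E\ot\LG$.

Let $\mathcal W$ be the set of coefficients $u(\zeta,\eta)$ of $V$ with $\eta\in E$ and $\zeta\perp E$. Let $\LG(1-p)$ be the weak$^*$ closed ideal which it generates. We have shown that $\mathcal Wy_t=0$, so $p\geq y_t\neq0$. The operator $V$ maps $E\ot pL^2(\G)$ into $E\ot L^2(\G)$. Using $(\id\ot\Delta)V=V_{12}V_{13}$, we deduce that $\Delta(\mathcal W)(p\ot p)=0$. Since $p\ot p$ is central, this implies $p\ot p\leq\Delta(p)$.

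If $(\eta_j)$ is an orthonormal basis of $E$, then the positive element $a=\sum_ju(\eta_j,\eta_1)^*u(\eta_j,\eta_1)$ lies in $A$ and satisfies $ap=p$. So $p\leq a$, and both Haar weights are finite on $p$. By left invariance, $\id\ot\varphi$ vanishes on the positive element $\Delta(p)(p\ot1)-p\ot p$. Hence $p$ is group-like. For a normal state $\nu$ supported on $p$ we get $p=(\nu\ot\id)\Delta(p)$, which lies in $\CG$ by lemma \ref{lem:smooth}.

A central group-like projection defines an open quantum subgroup \cite[Section 4]{KKS16}, and this one is compact because $p\in\CG$. By corollary \ref{cor:grouplike}, $\G$ acts properly on a discrete quantum space. By the first part of the theorem, so does $\widehat\G$.
\end{proof}

\end{document}
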